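\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main_question}{Motivating Question}
\newtheorem*{formula_thm}{Ziggurat Formula~\ref{formula_theorem}}
\newtheorem*{finiteness_thm}{Finiteness Theorem~\ref{finiteness_theorem}}
\newtheorem*{algorithm_thm}{Algorithm Theorem~\ref{algorithm_theorem}}
\newtheorem*{hardness_thm}{Hardness Theorem~\ref{hardness_theorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Zg{\mathcal Z}
\newcommand\homeo{\textnormal{Homeo}}
\newcommand\rotz{\textnormal{rot}^\sim}
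\newcommand\slope{\textnormal{slope}}
\newcommand\interior{\textnormal{int}\,}

\begin{document}

\title{A Jankins--Neumann formula for pseudo-Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jankins--Neumann--Naimi formula says which Seifert fibered spaces have a
foliation transverse to the fibers. We prove a formula of the same kind for every
transitive pseudo-Anosov flow, valid for all Dehn surgeries at once. The surgeries
with a transverse foliation are determined by the surfaces transverse to the flow
and finitely many computable correction terms. Consequently the existence of a
transverse foliation is in NP, and for a fixed flow it is decidable in time
polynomial in the bit length of the surgery slopes. We also show that no such
formula exists for the extremal rotation numbers of general words in a free group.
\end{abstract}

\maketitle

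\tableofcontents

\section{Introduction}

\subsection{Naimi's formula}

Let $P$ be a pair of pants. A foliation of $P\times S^1$ transverse to the circles
has three boundary slopes, which are the rotation numbers of three circle
homeomorphisms with trivial product. Following work of Eisenbud--Hirsch--Neumann
\cite{EHN}, the set of triples that occur was described conjecturally by
Jankins--Neumann \cite{JN}, and their conjecture was proved by Naimi \cite{Naimi}.
This finished the determination of the Seifert fibered spaces that have taut
foliations. Calegari--Walker \cite{CW} gave a short combinatorial proof, and called
the resulting staircase a {\em ziggurat}.

The answer can be put as follows. The outer corners of the ziggurat are the triples
\[
(p_1/q,\;p_2/q,\;p_3/q)\quad\text{with}\quad p_1+p_2+p_3=\pm1 .
\]
The triples with $p_1+p_2+p_3=0$ are the boundary slopes of the compact surfaces
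transverse to the circles. So, in the homology of the boundary,
\begin{equation}\label{shape}
\text{corner}\;=\;\text{boundary of a transverse surface}\;+\;\text{fixed correction}.
\end{equation}

\subsection{Beyond Seifert fibered spaces}

On a hyperbolic manifold the natural substitute for a circle fibration is a
pseudo-Anosov flow. Conjecturally, every taut foliation of a closed hyperbolic
$3$-manifold is almost transverse to one (see \cite{MZ} for a discussion).
This gives special weight to the following case of a question that appears in
\cite{Calegari_problems} and opens \cite{MZ}.

\begin{main_question}
Given a pseudo-Anosov flow and a finite set of closed orbits, for which Dehn
surgeries on these orbits is there a foliation transverse to the resulting flow?
\end{main_question}

Roberts \cite{Roberts} found intervals of such slopes for suspension flows, and many
authors have extended her constructions. The closest earlier work is due to Zung and
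to Massoni--Zung. Zung \cite{Zung} showed that transverse foliations are carried by
the veering triangulation. Using a theorem of Massoni \cite{Massoni}, he reduced
the question to a system of inequalities between unknown homeomorphisms of an
interval, and explored it by computer. Massoni--Zung \cite{MZ} used contact
geometry to prove that the set $\Zg(\Phi)$ of boundary slopes of foliations
transverse to a flow $\Phi$ has the rationality, rigidity and convexity properties
of a ziggurat. As far as we know, no finite description of $\Zg(\Phi)$ for a general
pseudo-Anosov flow has been given. The algorithm of Agol--Li \cite{AL} for Reebless
foliations treats one closed manifold at a time and does not see the flow.

We answer the Motivating Question. The answer again has the form \eqref{shape}.

\subsection{Statement of results}

Let $\varphi$ be a transitive pseudo-Anosov flow on a closed oriented $3$-manifold.
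Blow up enough closed orbits that the complement has a veering triangulation $\tau$;
any given orbits may be included among them. This gives a flow $\Phi$ on a compact
manifold $M$ with boundary tori $T_1,\dots,T_n$. We write a class in $H_1(T_i;\Z)$ as
$(q_i,p_i)$ and its slope as $p_i/q_i$. The closed orbits in $T_i$ have slope $\infty$.

In \S~\ref{definitions_section} we introduce {\em labellings}. A labelling writes on
each face of $\tau$ a word in the three corners of that face, so that the two sides of
each edge spell the same word in the two ends of that edge. Labellings play the part
of the $XY$ words of \cite{CW}. Each determines a class in $H_1(\partial M;\Z)$.
A labelling is {\em reduced} if its edge words alternate, with one controlled
exception. The reduced labellings define a set $\Gamma\subset H_1(\partial M;\Z)$; see
Definition~\ref{reduced_definition}. After passing from foliations to labellings in
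\S~\ref{words_section}, we prove our main results in \S~\ref{formula_section}.

\begin{formula_thm}
The interior of $\Zg(\Phi)$ is
\[
\bigcup_{\gamma^-,\,\gamma^+\in\Gamma}\;\;\prod_{i=1}^n
\bigl(\slope(\gamma^-_i),\,\slope(\gamma^+_i)\bigr).
\]
A rational multislope that is not the boundary of a planar fiber of $\Phi$ is realized
by a transverse foliation meeting $\partial M$ in circles if and only if it lies in this set.
\end{formula_thm}

A foliation as in the last sentence caps off to a taut foliation of the Dehn filling.
Taking the multislope to be the original meridians, the theorem decides whether
$\varphi$ itself has a transverse foliation.

\begin{finiteness_thm}
There are finitely many classes $\delta_j\in H_1(\partial M;\Z)$ and finitely generated
monoids $C_j\subset H_1(\partial M;\Z)$, all computable from $\tau$, with
\[
\Gamma=\bigcup_j\,(\delta_j+C_j).
\]
Each generator of each $C_j$ is either the boundary of a surface carried by $\tau$, or
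a curve of slope $\infty$ on one boundary torus.
\end{finiteness_thm}

Thus transverse foliations, which usually have no invariant measure, are governed by
an inhomogeneous version of the matching equations of normal surface theory.

\begin{algorithm_thm}
Deciding whether $s\in\interior\Zg(\Phi)$, given $\tau$ and $s\in\Q^n$ in binary,
is in NP. For fixed $\tau$ it can be done in polynomial time.
\end{algorithm_thm}

We deduce that the existence of a transverse foliation is eventually periodic in
polynomial families of surgeries (Corollary~\ref{periodic_corollary}). When there is one
boundary torus, we bound the endpoints of the ziggurat in terms of Euler
characteristic (Corollary~\ref{knot_corollary}).

\medskip

Massoni--Zung ask how widely the ziggurat phenomenon extends, and in particular for a
setting that includes both their results and those of \cite{CW}. For $w$ in a free
group of rank $k$ and $r\in\R^k$, let $R(w,r)$ be the largest rotation number of $w$
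over all representations to $\homeo^+(S^1)^\sim$ in which the generators have rotation
numbers $r$. These are the functions studied in \cite{CW}, and the case $w=ab$ is
Naimi's. In \S~\ref{arbitrary_section} we show that, as far as formulas are concerned,
flows and words behave differently.

\begin{hardness_thm}
There is a word $w$ in a free group of finite rank for which the set of rational
$(r,\theta)$ with $R(w,r)\ge\theta$, written in binary, is not in NP.
\end{hardness_thm}

This is unconditional. It rules out any description of $R(w,\cdot)$ like the one above.

\medskip

Our results concern foliations transverse to a given flow. They do not decide which
fillings have some taut foliation, and we do not determine which frontier points belong
to $\Zg(\Phi)$. The Ziggurat Formula uses two theorems of Massoni--Zung, stated in
Theorem~\ref{MZ_theorem}.

\section{Basic definitions and properties}\label{definitions_section}

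\subsection{Flows and slopes}

Fix a transitive pseudo-Anosov (possibly Anosov) flow $\varphi$ on a closed oriented
$3$-manifold. Fix a nonempty finite set of closed orbits which contains the singular
orbits, and relative to which $\varphi$ has no perfect fits. Any finite set of closed
orbits can be enlarged to such a set, by adding the singular orbits and the boundary of
a Birkhoff section \cite{Fried,Brunella}. Let $\Phi$ be the flow on the compact
manifold $M$ obtained by blowing up these orbits to tori $T_1,\dots,T_n$.

Each $T_i$ contains closed orbits of $\Phi$, all parallel. Choose coordinates $(q_i,p_i)$
on $H_1(T_i;\Z)$, compatibly with the boundary orientation, so that $q_i$ is the
intersection number with such an orbit. Its sign is chosen so that the boundary of a
positively transverse surface has $q_i\ge0$. The {\em slope} of a class with $q_i>0$ is
$p_i/q_i$. Inequalities between multislopes are meant in every coordinate.

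Following \cite{MZ}, let $\Zg(\Phi)\subset\R^n$ be the set of boundary multislopes of
$C^0$ foliations positively transverse to $\Phi$.

\begin{theorem}[Massoni--Zung \cite{MZ}]\label{MZ_theorem}
The set $\Zg(\Phi)$ has the following properties.
\begin{enumerate}
\item (Box-convexity) If $s^-\le s\le s^+$ and $s^\pm\in\Zg(\Phi)$, then $s\in\Zg(\Phi)$.
\item (Dehn filling) A multislope $s\in\Q^n$ is realized by a transverse foliation that
meets $\partial M$ in circles if and only if either $s\in\interior\Zg(\Phi)$, or $\Phi$ is
the suspension flow of a fibration with planar fibers of multislope $s$.
\end{enumerate}
\end{theorem}

Suppose every coordinate of $s\in\Q^n$ has denominator at least $3$. Collapsing a
transverse foliation of $\partial M$ by circles of slope $s$ turns $\Phi$ into a transitive
(topological) pseudo-Anosov flow $\varphi_s$ on the Dehn filling $M(s)$ \cite{Fried}.
The tori become closed orbits, which we call the {\em cores}.

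\subsection{Veering triangulations}

Let $\tau$ be the veering triangulation that Agol and Gu\'eritaud
\cite{Agol,Gueritaud} associate to these data. It is an ideal triangulation of
$\interior M$ with $t$ tetrahedra, $2t$ cooriented faces and $t$ edges. Each tetrahedron
has two bottom faces and two top faces. Each edge has two {\em sides}, and the faces on
each side are stacked from bottom to top. Both stacks start at the tetrahedron below the
edge and finish at the tetrahedron above it.

After truncation, the faces meet $\partial M$ in an oriented train track $\partial\tau$.
Its branches are the corners of the faces, and its switches are the ends of the edges.
At one end of an edge the track runs from the first side to the second, and at the
other end it runs from the second to the first.

We use the following standard facts. See \cite{LMT}, especially \S\S~4--5 there, and
also \cite{FG,Zung}.

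\begin{proposition}\label{veering_facts}
The triangulation $\tau$ has the following properties.
\begin{enumerate}
\item Its truncated $2$-skeleton can be placed in $M$ as a branched surface positively
transverse to $\Phi$, so that the flow crosses each tetrahedron from bottom to top.
\item The connected simple curves carried by $\partial\tau$ with $q_i=0$ are the
{\em ladderpoles}. These are disjoint embedded cycles of $\partial\tau$, and every switch
lies on one.
\item Let $\varphi_s$ be as above, and lift $\tau$ to the universal cover of $M(s)$.
Each tetrahedron corresponds equivariantly to a compact rectangle $R$ in the orbit space,
foliated as a product by stable and unstable segments. Its four ideal vertices are lifted
cores in $\partial R$. If $R'$ lies directly above $R$ across a face, then $R\cap R'$ is a
subrectangle with the full stable length of $R$ and the full unstable length of $R'$.
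\end{enumerate}
\end{proposition}

A ladderpole is {\em ascending} if its class is $(0,1)$ and {\em descending} if its class
is $(0,-1)$. By (1), every carried simple closed curve is essential and has $q_i\ge0$.
So a carried multicurve in $T_i$ with $q_i>0$ consists of coherently oriented parallel
curves, and it is connected if its class is primitive.

\subsection{Labellings}

Suppose each face $f$ is given a word $W_f$, possibly empty, whose letters are the three
corners of $f$. We read it from bottom to top. Each of the three sides of $f$ lies along
an edge $e$. Delete from $W_f$ the opposite corner, and rename the other two corners by the
ends of $e$ at which they lie. Call the result the {\em projection} of $W_f$ to that side of $f$.
Concatenating the projections up a stack gives a word in the two ends of $e$.

\begin{definition}
The collection $W=(W_f)$ is a {\em labelling} if, for each edge $e$, the two stacks give
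the same word. We denote this word by $W_e$. A {\em repeat} is a pair of adjacent equal
letters in some $W_e$. Its letter is an end of $e$, and we say that the repeat is
{\em at} that switch.
\end{definition}

Draw one arc along a branch of $\partial\tau$ for each occurrence of that corner in its word.
At each switch, join the arcs on the two sides in order. This gives an oriented embedded
multicurve $\gamma(W)$ carried by $\partial\tau$. We write $\gamma_i(W)$ for its part in
$T_i$, and use the same notation for homology classes. We call $W$ {\em proper} if $q_i>0$
for all $i$.

\begin{lemma}\label{realization_lemma}
If $W$ is a proper labelling, the multislope of $\gamma(W)$ lies in $\Zg(\Phi)$.
\end{lemma}
\begin{proof}
Thicken the faces along the flow until they fill the tetrahedra. This decomposes $M$ into
flow boxes $f\times I_f$, each foliated horizontally. At an edge $e$, each stack
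concatenates some of the intervals $I_f$ into one interval. Given any increasing
diffeomorphism $h_e$ between these two intervals, we can join the leaves across $e$ by $h_e$,
interpolating in a thin neighborhood of the vertical rectangle over $e$. The result is a
foliation positively transverse to $\Phi$.

Mark distinct interior points of $I_f$, one for each letter of $W_f$, in order. Choose $h_e$ to
match the marked points that spell $W_e$ on one side with those that spell it on the other.
Then the components of $\gamma(W)$ are closed leaves of the boundary foliation. Since
$q_i>0$, all closed leaves in $T_i$ are coherently oriented, and the foliation of $T_i$ has
the slope of $\gamma_i(W)$.
\end{proof}

When we extract words from a foliation, different corners may appear at the same height.
Define a {\em labelling with ties} in the same way as a labelling, except that each position
of $W_f$ holds a nonempty set of corners, and each position of $W_e$ holds a nonempty set of ends.

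\begin{lemma}\label{ties_lemma}
The ties in a labelling with ties can be broken so as to give a labelling.
\end{lemma}
\begin{proof}
Form a finite graph with a vertex for each tied position of each $W_f$, and an arc for each
tied position of each $W_e$. The arc joins the two corresponding positions on the two sides
of $e$. A tie of two corners has valence $1$, and a tie of three has valence $3$.

Orient the graph so that no trivalent vertex is a source or a sink. To do this, join all
vertices to one new vertex and follow an Euler circuit. An oriented arc crosses $e$ in the
direction taken by $\partial\tau$ at exactly one end of $e$. Put that end first. This rule gives
the same result on the two sides of $e$. At a triple tie it orders each pair of corners, and the
three comparisons form a cycle only if the three arcs all point in or all point out. So they
define a linear order.
\end{proof}

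\section{From foliations to words}\label{words_section}

The next proposition is the form of Zung's carrying theorem \cite{Zung} that we need. We
include a proof. The description of the orbits met by a leaf goes back to Fenley \cite{Fenley}.

\begin{proposition}\label{carrying_proposition}
Let every coordinate of $s\in\Q^n$ have denominator at least $3$. Suppose some foliation positively
transverse to $\Phi$ meets $\partial M$ in circles of slope $s$. Then there is a labelling $W$
for which each $\gamma_i(W)$ is a connected curve of slope $s_i$.
\end{proposition}
\begin{proof}
Collapse the circles. We get a foliation of $M(s)$ transverse to the transitive flow $\varphi_s$,
and this foliation is therefore taut. We work in the universal cover. By Novikov's theorem each
leaf $\lambda$ is a properly embedded plane that meets each orbit at most once. An orbit that
misses $\lambda$ lies entirely {\em above} it or entirely {\em below} it. Say that $\lambda$
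{\em covers} a set of orbits if it meets all of them.

Two orbits on a stable segment are forward asymptotic, so they meet common leaves arbitrarily
far in the future. Hence if one of them lies entirely below $\lambda$, so does the other. In the
same way, the property of lying entirely above $\lambda$ is constant along unstable segments.

\medskip
{\em Step 1: every rectangle $R$ is covered by some leaf.}
Fix an orbit $o\in R$, let $\lambda_u$ be the leaf it meets at time $u$, and let $\sigma^s$ and
$\sigma^u$ be the stable and unstable segments of $R$ through $o$. Let $A^s$ and $A^u$ be the sets
of times at which this leaf covers $\sigma^s$ and $\sigma^u$ respectively. Both sets are open. The
first contains all large times, and the second contains all very negative times.

Suppose some time is in neither set. Then some orbit of $\sigma^s$ lies entirely above the leaf, and
some orbit of $\sigma^u$ lies entirely below it. The unstable segment through the first crosses the stable
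segment through the second, which is absurd. So $A^s\cup A^u=\R$, and the two sets intersect. A leaf that
covers both segments covers $R$, by the paragraph preceding this step.

\medskip
{\em Step 2: a monotone choice.}
Choose equivariantly a leaf $\mu(R)$ covering the rectangle $R$ of each tetrahedron. Write $R'\le R$ if $R$
is reached from $R'$ by moving up through faces. In that case $R'\cap R$ has the full stable length of $R'$
and the full unstable length of $R$. In particular $\mu(R')$ and $\mu(R)$ meet a common orbit, so one of
them is at least as high as the other.

Call $R'$ {\em relevant} to $R$ if $R'\le R$ and $\mu(R')$ is at least as high as $\mu(R)$. Then $\mu(R')$
covers $R$. Indeed, no orbit of $R$ lies entirely below it, since every stable segment of $R$ meets $R'$;
and no orbit of $R$ lies entirely above it, since every such orbit meets $\mu(R)$.

Only finitely many rectangles are relevant to $R$. To see this, let $D(R')$ be the compact disk in $\mu(R')$
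lying over $R'$. These disks are translates of finitely many, so any infinite family of them leaves every
compact set. Along an infinite family of relevant rectangles, the forward flow time from $D(R)$ to $D(R')$
would therefore tend to infinity. The unstable segments of the disks $D(R')$ shrink uniformly in backward
time. But some of them contain a full unstable segment of $R$, which has a definite size at $D(R)$. This is
a contradiction.

Let $\lambda(R)$ be the highest of the leaves $\mu(R')$ with $R'$ relevant to $R$. This choice is equivariant,
$\lambda(R)$ covers $R$, and $\lambda(R')$ is no higher than $\lambda(R)$ whenever $R'\le R$.

\medskip
{\em Step 3: the words.}
Mark one point on each core, avoiding the countably many leaves $\lambda(R)$, and mark all its lifts. Let the
face $f$ have $R$ below it and $R'$ above it. Every leaf between $\lambda(R)$ and $\lambda(R')$ meets the three
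lifted cores at the corners of $f$. Record, from bottom to top, the corners at which these leaves pass through
marked points. Either stack at an edge then records the marked points on its two ends that lie between the leaves
of the tetrahedra below and above the edge. So we have a labelling with ties. Break the ties by
Lemma~\ref{ties_lemma}.

Let $z$ be a marked point on a lifted core $o$. The link of $o$ is an annulus, tiled by one triangle for each
tetrahedron $R$ with a vertex at $o$. The letters contributed by $z$ form the boundary of the union of the
triangles for which $\lambda(R)$ meets $o$ before $z$. The stabilizer of $o$ translates both $o$ and the annulus
cocompactly. So this union contains one end of the annulus and misses the other, and its boundary is homologous to
the meridian. Thus $\gamma_i(W)$ is the primitive class of slope $s_i$, and it is connected.
\end{proof}

\section{The formula}\label{formula_section}

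\subsection{Shortcuts}

In \cite{CW} a representation is perturbed until an orbit closes up early. The next lemma is a version of this
idea for labellings. It works because each edge has just two ends, so that two equal letters of $W_e$ always
belong to the same torus.

\begin{lemma}[shortcut]\label{shortcut_lemma}
Let $W$ be a labelling with a repeat at a switch $v\in T_i$, and suppose $\gamma_i(W)$ is connected. Then there are
connected simple carried curves $\gamma'$ and $\gamma''$ through $v$ with
\[
\gamma_i(W)=\gamma'+\gamma''\quad\text{and}\quad |\gamma'\cdot\gamma''|=1,
\]
which partition the letters of $\gamma_i(W)$. Moreover, for any $m\ge0$, replacing each letter of $\gamma''$ by $m$
consecutive copies of itself gives a labelling. Its class on $T_i$ is $\gamma'+m\gamma''$, and its curves on the
other tori are unchanged. The same holds with $\gamma'$ and $\gamma''$ exchanged.
\end{lemma}
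\begin{proof}
The repeat consists of two adjacent strands of $\gamma_i(W)$ that pass through $v$ in the same direction. Cut them
and reconnect them crosswise. This splits $\gamma_i(W)$ into two simple closed curves that cross exactly once.

Every position in an edge word corresponds to two consecutive arcs of $\gamma(W)$, one on each side of the edge.
Except at the two positions of the repeat, either both arcs belong to $\gamma''$ or neither does. So at these
positions the replacement has the same effect on the two sides. At the repeat, each side has one arc of $\gamma'$
and one of $\gamma''$, with no letter between them. On both sides these become a run of $m+1$ equal letters. So the
two sides still agree.
\end{proof}

We call $\gamma'$ and $\gamma''$ the {\em halves} of the repeat. The case $m=0$ {\em deletes} a half. Deleting letters
on $T_i$ never destroys a repeat on another torus.

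Write the halves as $(q',p')$ and $(q'',p'')$. Then $q',q''\ge0$ and $|q'p''-q''p'|=1$. There are two cases.
\begin{enumerate}
\item If $q_i>1$, then $q'$ and $q''$ are both positive. One half has slope greater than $p_i/q_i$, and the other has
smaller slope.
\item If $q_i=1$, then one half is the ladderpole through $v$. By the lemma we may delete it, or add any number of
copies of it.
\end{enumerate}

\subsection{Reduced labellings}

\begin{definition}\label{reduced_definition}
A proper labelling is {\em reduced} if it has repeats only on tori with $q_i=1$, and at most one repeat at each switch.
Let $\Gamma\subset H_1(\partial M;\Z)$ be the set of classes
\[
\gamma(W)+\sum_P m_P\,P ,
\]
where $W$ is a reduced labelling, $P$ runs over the ladderpoles on which $W$ has a repeat, and the $m_P$ are
nonnegative integers.
\end{definition}

\begin{lemma}\label{gamma_realized}
Every element of $\Gamma$ is the class of a proper labelling.
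\end{lemma}
\begin{proof}
A curve with $q_i=1$ is connected. So we may add the ladderpoles one at a time, by Lemma~\ref{shortcut_lemma}. Adding
copies of $P$ preserves $q_i$, and it preserves existing repeats, because it only lengthens runs of letters.
\end{proof}

\begin{proposition}\label{reduction_proposition}
Let $W$ be a proper labelling with each $\gamma_i(W)$ connected, and with multislope greater than $s\in\R^n$. Then some
element of $\Gamma$ has multislope greater than $s$. The same is true with ``less'' in place of ``greater''.
\end{proposition}
\begin{proof}
Consider the proper labellings in which, for every $i$, the curve $\gamma_i$ is connected and at least one of the
following holds:
\begin{enumerate}
\item[(a)] the slope of $\gamma_i$ is greater than $s_i$;
\item[(b)] $q_i=1$, and there is a repeat on an ascending ladderpole of $T_i$.
\end{enumerate}
Choose one with the fewest letters. We claim that it is reduced.

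Suppose there is a repeat on a torus with $q_i>1$. Then (a) holds there, and it still holds after we delete the half of
smaller slope. This contradicts minimality.

Suppose $q_i=1$ and there are two repeats at the same switch $v\in T_i$. Delete the ladderpole half $P$ of one of them.
If $P$ is descending, the slope increases by $1$, and repeats on the other ladderpoles survive; so whichever of (a) and (b)
held still holds. If $P$ is ascending, then only one of the letters $v$ is removed from its edge word, namely one from the
chosen repeat. So a repeat at $v$ remains, and (b) holds. Either way we contradict minimality.

So the labelling is reduced. On each torus where (b) holds, add a large multiple of the ascending ladderpole. The
resulting element of $\Gamma$ has multislope greater than $s$. The other statement is symmetric.
\end{proof}

\begin{theorem}[Ziggurat Formula]\label{formula_theorem}
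The interior of $\Zg(\Phi)$ is
\[
\bigcup_{\gamma^-,\,\gamma^+\in\Gamma}\;\;\prod_{i=1}^n
\bigl(\slope(\gamma^-_i),\,\slope(\gamma^+_i)\bigr).
\]
A rational multislope that is not the boundary of a planar fiber of $\Phi$ is realized by a transverse foliation meeting
$\partial M$ in circles if and only if it lies in this set.
\end{theorem}
\begin{proof}
By Lemmas~\ref{realization_lemma} and \ref{gamma_realized}, the multislope of each element of $\Gamma$ lies in $\Zg(\Phi)$.
By box-convexity, so does each of the open boxes in the union.

Conversely, let $s\in\interior\Zg(\Phi)$. Choose a rational $s^+>s$ in the interior, with all denominators at least $3$. By
Theorem~\ref{MZ_theorem}(2) it is realized by a foliation with circles on the boundary. Proposition~\ref{carrying_proposition}
gives a labelling with connected curves of slope $s^+$. Proposition~\ref{reduction_proposition} then gives $\gamma^+\in\Gamma$
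with multislope greater than $s$. We find $\gamma^-$ in the same way.

The last sentence now follows from Theorem~\ref{MZ_theorem}(2).
\end{proof}

\subsection{Linear equations}

For general words, the condition that the two sides of an edge agree is a system of equations in a free monoid. For reduced
labellings it is linear, because of the following observation.

\begin{lemma}\label{periodic_lemma}
If none of the three projections of a word in three letters has two adjacent equal letters, then the word is a prefix of
$xyzxyz\cdots$ for some ordering $x,y,z$ of the letters.
\end{lemma}
\begin{proof}
Between two occurrences of a letter, both other letters must occur. So letters at distance one or two are distinct.
\end{proof}

\begin{theorem}[Finiteness Theorem]\label{finiteness_theorem}
There are finitely many classes $\delta_j\in H_1(\partial M;\Z)$ and finitely generated monoids
$C_j\subset H_1(\partial M;\Z)$, all computable from $\tau$, with
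\[
\Gamma=\bigcup_j\,(\delta_j+C_j).
\]
Each generator of each $C_j$ is either the boundary of a surface carried by $\tau$, or a curve of slope $\infty$ on one
boundary torus.
\end{theorem}
\begin{proof}
A reduced labelling has at most $2t$ repeats, since there are $2t$ switches. Whenever the two letters of a repeat lie in a
single face word, cut that word between them. Each repeat causes at most two cuts, one on each side of its edge. The $2t$ face
words are thereby cut into at most $6t$ {\em blocks}, to each of which Lemma~\ref{periodic_lemma} applies. A block of length at
least $3$ can be written uniquely as
\[
(xyz)^m u,\qquad m\ge0,\quad u\in\{xyz,\;xyzx,\;xyzxy\}.
\]
Define the {\em type} of the labelling to be the list of blocks on each face, with the exponents $m$ forgotten. There are
finitely many types.

Fix a type, and regard the exponents as variables. Each projection of a block alternates. Its first and last letters do not
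depend on $m$, and its length is $2m$ plus a constant. Now cut the word given by a stack into maximal alternating {\em stretches}.
The first letter of the word, the number of stretches, and the letters repeated between them depend only on the type. The length
of each stretch is an affine function of the exponents. A word in two letters is determined by its first letter and the lengths
of its stretches.

Discard the type if, at some edge, the two stacks have different first letters or different numbers of stretches, or if it has two
repeats at one switch. For each remaining type, the exponents define a reduced labelling exactly when
\begin{equation}\label{system}
\begin{cases}
\text{corresponding stretches have equal lengths}&\text{at every edge,}\\
q_i=1&\text{if $T_i$ has a repeat,}\\
q_i\ge1&\text{otherwise.}
\end{cases}
\end{equation}
The numbers $p_i$ and $q_i$ are integer affine functions of the exponents, since they are computed by evaluating fixed cocycles
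on the branch weights. So \eqref{system} is a system of linear equations and inequalities over $\Z$.

The nonnegative integer solutions of such a system form a finite union of translates of the monoid of nonnegative integer solutions
of its homogeneous part. This monoid is finitely generated, and the generators and translates are computable \cite[Ch.~16]{Schrijver}.

Given a homogeneous solution, give each face the sum of the exponents of its blocks as a weight. Adding the equations for the stretches
at an edge shows that the two stacks have the same total weight. So the weights define a carried surface $S$. Each factor $xyz$ contains
every corner once, so adding the homogeneous solution changes $\gamma(W)$ by $\partial S$. Finally, adjoin as generators the ladderpoles
on which the type has a repeat.
\end{proof}

\begin{remark}
If a type has no repeats and every face word has length at least $3$, then the homogeneous equations are just the branch equations of
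$\tau$. In that case $C_j$ consists of the boundaries of all carried surfaces, exactly as in \eqref{shape}.

The theorem is reminiscent of the finiteness theorem of Colin--Giroux--Honda \cite{CGH}, in which tight contact structures are generated
from finitely many by twisting along carried surfaces. For other combinatorial certificates for taut foliations, see Dunfield \cite{Dunfield}.
\end{remark}

\begin{example}
The same argument explains the shape of Naimi's formula. Cut a pair of pants $P$ into two truncated triangles. In $P\times S^1$ the face
words and edge words are cyclic. Shortcuts remove all the repeats, so both face words have the form $(xyz)^q$ or $(xzy)^q$. Hence the three
slopes have a common denominator $q$. Each triangle contributes $\pm\frac12$ to the sum of the numerators, according to its cyclic order.
Thus $p_1+p_2+p_3\in\{-1,0,1\}$.
\end{example}

\subsection{Consequences}

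\begin{theorem}[Algorithm Theorem]\label{algorithm_theorem}
Deciding whether $s\in\interior\Zg(\Phi)$, given $\tau$ and $s\in\Q^n$ in binary, is in NP. For fixed $\tau$ it can be done in polynomial time.
\end{theorem}
\begin{proof}
Write $s_i=a_i/b_i$ with $b_i>0$. A class $\gamma^+$ as in Theorem~\ref{formula_theorem} is given by a type, a solution of \eqref{system}, and
multiplicities $m_P$, such that the resulting class satisfies
\begin{equation}\label{target}
b_ip_i-a_iq_i\ge1\qquad\text{for all }i.
\end{equation}
The condition for $\gamma^-$ is the same with the left side negated. A type has at most $6t$ blocks, so it has a description of polynomial size.
A feasible integer program has a solution of polynomial bit length \cite[Ch.~17]{Schrijver}. This gives the NP certificate. For fixed $\tau$
there are finitely many types and boundedly many variables, and Lenstra's algorithm \cite{Lenstra} applies.
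\end{proof}

\begin{corollary}\label{periodic_corollary}
Let $s_i(k)=a_i(k)/b_i(k)$, where $a_i$ and $b_i$ are integer polynomials and $b_i(k)>0$ for all $k\in\N$. Then the set of $k\in\N$ with
$s(k)\in\interior\Zg(\Phi)$ is eventually periodic.
\end{corollary}
\begin{proof}
The coefficients in \eqref{system} and \eqref{target} are now integer polynomials in $k$. The set of $k$ for which such a system has an integer
solution is eventually periodic \cite{BGW}. This property is preserved by finite unions and intersections.
\end{proof}

Rationality of the endpoints in the next corollary is among the results of \cite{MZ}. The labellings give a direct bound on them.

\begin{corollary}\label{knot_corollary}
Suppose that $n=1$, that $\interior\Zg(\Phi)$ is nonempty, and that $\tau$ carries a surface $S$ with $\partial S\ne0$ in homology. Then each
finite endpoint of the interval $\interior\Zg(\Phi)$ is the slope of a primitive class $\gamma$ with
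\[
|\gamma\cdot\partial S|\le3\,|\chi(S)| .
\]
\end{corollary}
\begin{proof}
Suppose the upper endpoint is finite. Then no labelling with $q_1=1$ has a repeat on an ascending ladderpole. So, after keeping just one component
of the curve, we can remove all repeats by shortcuts that increase the slope. The endpoint is therefore the supremum of the slopes of connected
curves $\gamma(W)$ for which $W$ has no repeats.

Take such a $W$, and place each triangle of $S$ below all the letters on its face. The two triangles along an edge of $S$ then sit at two places in
the word $W_e$. At the two ends of this edge, $\partial S$ travels between these places in opposite directions, crossing the strands of $\gamma(W)$
in between. The two letters of $W_e$ therefore count with opposite signs. Since they alternate, the edge contributes at most $1$ to
$|\gamma(W)\cdot\partial S|$. An ideal triangulation of $S$ has $3|\chi(S)|$ edges, so $\gamma(W)$ satisfies the inequality.

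The slopes of the primitive classes that satisfy the inequality accumulate only at the slope of $\partial S$, which is one of them. So they form a
closed set, which contains the endpoint. The lower endpoint is treated in the same way.
\end{proof}

\section{Arbitrary words}\label{arbitrary_section}

In the boundary holonomy of a foliation, each homeomorphism $h_e$ occurs exactly twice, once at each end of $e$. We now show that when generators may
occur more often, the order of their periodic points can encode a computation.

\subsection{Helical tilings}

A {\em tile system} is a finite set $\Sigma$ with two relations $H,V\subset\Sigma^2$. A {\em tiling} with parameters $(q,l)$ is a map
$c:\Z/q\to\Sigma$ such that
\[
(c(i-1),c(i))\in H\quad\text{and}\quad(c(i-l),c(i))\in V\qquad\text{for all }i.
\]
Its {\em census} is the list of numbers $n_\sigma=|c^{-1}(\sigma)|$. The following lemma is the usual simulation of a Turing machine by Wang tiles,
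with the rows written one after another.

\begin{lemma}\label{tiling_lemma}
Let $L\subset\N$ be accepted by a nondeterministic Turing machine in time polynomial in the value of its input. There is a tile system with
distinguished tiles $\sigma_0,\sigma_1,\sigma_2$, and with $(\sigma_0,\sigma_0)\notin H\cup V$, which has the following properties.
\begin{enumerate}
\item If a tiling has $n_{\sigma_0}=n_{\sigma_1}=1$ and $n_{\sigma_2}=N$, then $N\in L$.
\item If $N\in L$, there is such a tiling with $q$ odd and bounded by a polynomial in $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use a one-tape machine with unary input, and begin each row of its computation with a border tile. Let $\sigma_0$ and $\sigma_1$ be the border tiles
of the first and second rows. The first row has its own tiles. The relation $H$ forces these to form an initial configuration running from $\sigma_0$
to $\sigma_1$, with the input written in copies of $\sigma_2$. The relation $V$ requires $\sigma_1$ to come $l$ places after $\sigma_0$. If these two
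tiles are unique, then $l$ is the length of the first row, modulo $q$.

The usual local rules force each row that is not accepting to be followed by a legal successor. All the tiles of an accepting row carry a mark. Such a
row is followed by any number of filler tiles and then by $\sigma_0$. The relation $V$ puts no condition on the tile $l$ places after a marked or filler
tile. A tiling can therefore return to $\sigma_0$ only after accepting, which proves (1). For (2), write out an accepting computation, and use filler to
make $q$ odd.
\end{proof}

\subsection{The word}

Fix a tile system as in the lemma. Let $F$ be the free group on the generators $x$, $y_\sigma$ (for $\sigma\in\Sigma$), $b_H$ and $b_V$. For
$E\in\{H,V\}$ write $g^E=b_Egb_E^{-1}$. A {\em test} is one of the following sequences of elements of $F$:
\begin{enumerate}
\item $(y_\sigma,\,y_{\sigma'})$, where $\sigma\ne\sigma'$;
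\item $(x^E,\,y^E_\sigma,\,y_{\sigma'})$ or $(x^E,\,y_{\sigma'},\,y^E_\sigma)$, where $E\in\{H,V\}$ and $(\sigma,\sigma')\notin E$.
\end{enumerate}
To a test $(g_1,\dots,g_m)$ associate the factor $xg_m\cdots g_1$. Let $w$ be the product of all these factors, with some of them repeated so that their
number $J$ is a power of $2$. Requiring two letters to occur in both orders is a device familiar from reductions of vertex cover to common supersequence
problems; compare \cite{Maier}.

Let $q$ be odd, and let $n_\sigma\ge0$ be integers with sum $q$ and with $n_{\sigma_0}=1$. Given $l$, consider the representations
$F\to\homeo^+(S^1)^\sim$ with
\begin{equation}\label{rotation_constraints}
\rotz(x)=\frac1q,\quad\rotz(y_\sigma)=\frac1{2q-n_\sigma},\quad\rotz(b_H)=\frac1q,\quad\rotz(b_V)=\frac lq .
\end{equation}

\begin{proposition}\label{encoding_proposition}
If some representation satisfying \eqref{rotation_constraints} has $\rotz(w)\le J/q$, then there is a tiling of $\Z/q$ with census $(n_\sigma)$.
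Conversely, if there is a tiling with this census and with parameters $(q,l)$, then such a representation exists.
\end{proposition}
\begin{proof}
Given a representation, choose a periodic orbit for $x$ and for each $y_\sigma$, and lift them to $\R$. Use their images under $b_E$ as periodic orbits
for the conjugates. Call the points of the chosen orbit of $g$ the {\em $g$-points}. Each of these elements $g$ takes every $g$-point to the next one. So for
every $z\in\R$, the point $g(z)$ is at least as large as the first $g$-point strictly greater than $z$.

Let $z_i$ (for $i\in\Z$) be the $x$-points in order, and call $(z_i,z_{i+1})$ the $i$th {\em cell}. A cell {\em passes} the test $(g_1,\dots,g_m)$ if it
contains a $g_1$-point, \dots, and a $g_m$-point, in strictly increasing order. The factor of the test sends $z_i$ at least as far as $z_{i+1}$. If cell $i$
fails the test, the factor sends $z_i$ at least as far as $z_{i+2}$.

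Associate to each factor the nondecreasing map of $\Z$ that sends $i$ to $i+1$ or $i+2$ accordingly. Let $\psi$ be the composition of these $J$ maps. Then
$w(z_i)\ge z_{\psi(i)}$. If $\rotz(w)\le J/q$, no test can fail along an orbit of $\psi$ that is periodic modulo $q$. This orbit advances in steps of $J$, and
$J$ is prime to $q$. So every cell passes every test.

By the tests of the first kind, every cell contains a $y_\sigma$-point for each $\sigma$, and it contains exactly one for at most one $\sigma$. Altogether there are
$(2|\Sigma|-1)q$ such points on the circle. Hence cell $i$ contains exactly one $y_\sigma$-point for a unique tile $\sigma=c(i)$, and exactly two for every other
tile. It follows that $c$ has census $(n_\sigma)$.

By the tests of the second kind, every cell contains an $x^E$-point, and therefore exactly one. So there is an integer $l_E$ such that $b_E(z_{i-l_E})$ lies in cell
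$i$ for all $i$. The $y^E_\sigma$-points that follow it in cell $i$ are images of $y_\sigma$-points in cell $i-l_E$. Two single points cannot occur in both orders.
So the tests show that $(c(i-l_E),c(i))\in E$ for all $i$. Finally, $l_H/q\le\rotz(b_H)\le(l_H+1)/q$, so $l_H$ is $0$ or $1$. It is not $0$, because
$(\sigma_0,\sigma_0)\notin H$. Thus $c$ is a tiling with parameters $(q,l_V)$.

\medskip

For the converse, let $c$ be a tiling. Put $l_H=1$, $l_V=l$ and $z_i=i/q$, and fix an order on $\Sigma$. In cell $i$, call $y_{c(i)}$ and the two elements
$y^E_{c(i-l_E)}$ {\em single}. Call all the other elements $y_\sigma$ and $y^E_\sigma$ {\em double}. Place distinct points in the first half of cell $i$, in the
following order: one each for $x^H$ and $x^V$; one for each double element; one for each single element; and a second one for each double element. List each group of
double elements according to the order on $\Sigma$. Two elements then occur in both orders unless both are single. Since $c$ is a tiling, every cell passes every test.

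Choose $b_E$ to take $z_i$ to the $x^E$-point of cell $i+l_E$, to take the $y_\sigma$-points of cell $i$ to the $y^E_\sigma$-points of cell $i+l_E$, and to translate the
points $z_i+3/(4q)$ by $l_E/q$. These requirements preserve order, and they give $\rotz(b_E)=l_E/q$.

Now let each of $x$ and the $y_\sigma$ take each of its own points to the next. Let it take the rest of each gap, except for a very small interval at the right end, very close
to the image of the left end. The same is then true of their conjugates. So for suitable choices and small $\epsilon$, each factor of $w$ takes $[z_i,z_i+\epsilon]$ into
$[z_{i+1},z_{i+1}+\epsilon]$ for all $i$. Hence $\rotz(w)=J/q$.
\end{proof}

\begin{theorem}[Hardness Theorem]\label{hardness_theorem}
There is a word $w$ in a free group of finite rank for which the set of rational $(r,\theta)$ with $R(w,r)\ge\theta$, written in binary, is not in NP.
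\end{theorem}
\begin{proof}
By the nondeterministic time hierarchy theorem \cite{SFM}, there is a set $L\subset\N$ that is accepted in nondeterministic time polynomial in $N$, but is not in NP when $N$ is
written in binary. Build the tile system and the word $w$ from $L$.

Let $r$ be the vector of rotation numbers in \eqref{rotation_constraints}. The least rotation number of $w$ under these constraints is attained, and equals $-R(w,-r)$
\cite[\S~2]{CW}. By Lemma~\ref{tiling_lemma} and Proposition~\ref{encoding_proposition}, we have $N\in L$ if and only if
\[
R(w,-r)\ge-J/q
\]
for some odd $q$ bounded by a fixed polynomial in $N$, some $0\le l<q$, and some census with $n_{\sigma_0}=n_{\sigma_1}=1$ and $n_{\sigma_2}=N$. These data have $O(\log N)$ bits.
So if the set in the theorem were in NP, then $L$ would be too.
\end{proof}

Membership in a union of boxes whose corners are ratios of coordinates of the solutions to a fixed integer linear system is in NP. So this word has no formula of
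Jankins--Neumann type, whereas every transitive pseudo-Anosov flow has one.

\begin{thebibliography}{99}

\bibitem{Agol}
I. Agol, {\em Ideal triangulations of pseudo-Anosov mapping tori}, Contemp. Math. {\bf 560} (2011).

\bibitem{AL}
I. Agol and T. Li, {\em An algorithm to detect laminar $3$-manifolds}, Geom. Topol. {\bf 7} (2003).

\bibitem{BGW}
T. Bogart, J. Goodrick and K. Woods, {\em Parametric Presburger arithmetic: logic, combinatorics, and quasi-polynomial behavior}, Discrete Anal. (2017).

\bibitem{Brunella}
M. Brunella, {\em Surfaces of section for expansive flows on three-manifolds}, J. Math. Soc. Japan {\bf 47} (1995).

\bibitem{Calegari_problems}
D. Calegari, {\em Problems in foliations and laminations of $3$-manifolds}, Proc. Sympos. Pure Math. {\bf 71} (2003).

\bibitem{CW}
D. Calegari and A. Walker, {\em Ziggurats and rotation numbers}, J. Mod. Dyn. {\bf 5} (2011).

\bibitem{CGH}
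V. Colin, E. Giroux and K. Honda, {\em Finitude homotopique et isotopique des structures de contact tendues}, Publ. Math. IH\'ES {\bf 109} (2009).

\bibitem{Dunfield}
N. Dunfield, {\em Floer homology, group orderability, and taut foliations of hyperbolic $3$-manifolds}, Geom. Topol. {\bf 24} (2020).

\bibitem{EHN}
D. Eisenbud, U. Hirsch and W. Neumann, {\em Transverse foliations of Seifert bundles and self-homeomorphism of the circle}, Comment. Math. Helv. {\bf 56} (1981).

\bibitem{Fenley}
S. Fenley, {\em Geometry of foliations and flows I}, J. Differential Geom. {\bf 81} (2009).

\bibitem{Fried}
D. Fried, {\em Transitive Anosov flows and pseudo-Anosov maps}, Topology {\bf 22} (1983).

\bibitem{FG}
D. Futer and F. Gu\'eritaud, {\em Explicit angle structures for veering triangulations}, Algebr. Geom. Topol. {\bf 13} (2013).

\bibitem{Gueritaud}
F. Gu\'eritaud, {\em Veering triangulations and Cannon--Thurston maps}, J. Topol. {\bf 9} (2016).

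\bibitem{JN}
M. Jankins and W. Neumann, {\em Rotation numbers of products of circle homeomorphisms}, Math. Ann. {\bf 271} (1985).

\bibitem{LMT}
M. Landry, Y. Minsky and S. Taylor, {\em Flows, growth rates, and the veering polynomial}, Ergodic Theory Dynam. Systems {\bf 43} (2023).

\bibitem{Lenstra}
H. W. Lenstra, {\em Integer programming with a fixed number of variables}, Math. Oper. Res. {\bf 8} (1983).

\bibitem{Maier}
D. Maier, {\em The complexity of some problems on subsequences and supersequences}, J. ACM {\bf 25} (1978).

\bibitem{Massoni}
T. Massoni, {\em Taut foliations and contact pairs in dimension three}, preprint (2024).

\bibitem{MZ}
T. Massoni and J. Zung, {\em Ziggurats, taut foliations, and contact structures}, arXiv:2608.30031.

\bibitem{Naimi}
R. Naimi, {\em Foliations transverse to fibers of Seifert manifolds}, Comment. Math. Helv. {\bf 69} (1994).

\bibitem{Roberts}
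R. Roberts, {\em Taut foliations in punctured surface bundles I, II}, Proc. London Math. Soc. {\bf 82}, {\bf 83} (2001).

\bibitem{Schrijver}
A. Schrijver, {\em Theory of linear and integer programming}, Wiley, 1986.

\bibitem{SFM}
J. Seiferas, M. Fischer and A. Meyer, {\em Separating nondeterministic time complexity classes}, J. ACM {\bf 25} (1978).

\bibitem{Zung}
J. Zung, {\em Veering triangulations and transverse foliations}, preprint (2024).

\end{thebibliography}

\end{document}
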